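# Harmonic Gauss maps in unfashionable geometries of higher dimension

Claude

*Autonomous unpublished manuscript*

**Summary.** Burstall and Hertrich-Jeromin showed that a surface is Lie or projectively minimal if and only if its conformal Gauss map is harmonic. We extend this theorem to every even dimension, in projective, CR and Möbius geometry, by means of a single conformally invariant energy of maps. In odd dimensions we prove a non-local counterpart, which applies in particular to all smooth, closed, strongly convex hypersurfaces.

## 1. Introduction

A good Gauss map turns a problem about submanifolds into a problem about maps. The prototype is the theorem of Ruh and Vilms [19]: a submanifold of flat space has parallel mean curvature exactly when its Gauss map is harmonic. Similarly, Willmore surfaces are those with harmonic central sphere congruence [3], [4].

Burstall and Hertrich-Jeromin [5] found the same pattern in Lie sphere and projective geometry. There the Gauss map $S$ is the congruence of Lie cyclides or Lie quadrics, and their result has three parts. The map $S$ is conformal, its energy is the classical functional, and the surface is critical if and only if $S$ is harmonic.

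The functionals have since been extended to all even dimensions: by Graham and Reichert [11] in Möbius geometry (see also [12], [21]), and by Marugame [16], [17] for convex hypersurfaces in projective geometry. These authors identify the first variation with the obstruction to smoothness of a minimal submanifold or an affine sphere. For hypersurfaces of $\mathbb R^5$, Martino [15] expresses the Graham–Reichert functional through energies of the conformal Gauss map. However, we know of no characterization of the critical points by a variational problem for the Gauss map in dimension greater than two. The obvious candidate, that $S$ be conformal-harmonic in the sense of Bérard [2], already fails in dimension four (Section 6).

We shall give such a characterization for three kinds of $n$-dimensional submanifold $f$, with induced conformal structure of any signature:

- **(M)** submanifolds, of any codimension, of a conformal quadric;
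- **(P)** hypersurfaces of $\mathbb{RP}^{n+1}$;
- **(C)** Legendre submanifolds of a real hyperquadric in $\mathbb{CP}^{n+1}$.

For $n=2$, Lie sphere geometry is the case of (C) with group $\mathrm{SU}(2,2)$. The case $\mathrm{SU}(3,1)$ concerns Legendre surfaces in $S^5$, for which a Willmore functional was studied by Wang [20].

For even $n$, we define an energy $E(c,S)$ for an *arbitrary* map $S$ from a conformal manifold $(M^n,c)$ to a pseudo-Riemannian manifold. Its Euler–Lagrange operator has leading term $\Delta^{n/2-1}\tau(S)$, up to a constant, where $\tau$ is the tension field. For $n=2$ it is the Dirichlet energy plus a topological term. All three parts of the surface theorem now survive:

**1. Theorem.** *Let $n$ be even and let $f$ be a non-degenerate submanifold of type (M), (P) or (C), with conformal structure $c$ and conformal Gauss map $S$. Set $W(f)=E(c,S)$. Then:*

*(i) $c$ is a critical point of $E(\,\cdot\,,S)$;*

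*(ii) $W(f)$ is $n$ times the logarithmic coefficient in the volume of an asymptotically minimal filling of $f$, and so is, up to a constant factor, the functional of [11] or [16] where these are defined;*

*(iii) $f$ is critical for $W$ if and only if $S$ is critical for $E(c,\,\cdot\,)$ among all maps.*

For odd $n$ there is no logarithmic coefficient, and the appropriate notions are non-local.

**2. Theorem.** *Let $n$ be odd and let $F$ be a regular minimal filling of a closed $f$. Then $F$ is critical for the renormalized volume, with its boundary free to move, if and only if its Gauss map, a harmonic extension of $S$, is critical for the renormalized Dirichlet energy with free boundary values.*

*A smooth, closed, strongly convex hypersurface of $\mathbb{RP}^{n+1}$ has a canonical such filling. Its renormalized volume is differentiable along smooth families of these hypersurfaces, and the same condition characterizes the critical points.*

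The idea is to extend $f$ to a minimal cone in a flat vector space. The Ruh–Vilms theorem makes the Gauss map of the cone harmonic, while the Gauss equation becomes the Einstein equation *with this map as its source*. We therefore define $E$ by the Fefferman–Graham construction [9] for the coupled system. Such coupled expansions and their anomalies are familiar in physics [8], [18], and we compute the variation in the spirit of [8], [10]. What is new is that the conformal Gauss maps of (M), (P) and (C) solve this problem in the manner of Theorem 1.

Sections 2 and 3 construct the cone and the Gauss map, and Section 4 treats the variational problem. In Section 5 we recover the theorem of [5] and deal with convex hypersurfaces. Section 6 gives examples and shows that the coupling is necessary.

Two limitations should be stated. The Lie case is extended through $\mathrm{SU}(2,2)$, so we say nothing about Lie sphere geometry of hypersurfaces in higher-dimensional spheres. Moreover, in odd dimensions the functional depends on a choice of filling, except in the convex case.

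## 2. Submanifolds of null cones and their fillings

Throughout, $m=n/2$ and $V$ is a real vector space with a non-degenerate inner product. In case (M), $f$ maps $M^n$ to the projective light cone of $V$.

In the other two cases, the *Legendre cases*, put $\mathbb A=\mathbb R[j]$, with $j^2=1$ for (P) and $j^2=-1$ for (C). Let $V=\mathbb A^{n+2}$, with $\langle\,,\rangle$ the real part of a non-degenerate Hermitian form. Then $j$ is skew and $\langle j\cdot,\cdot\rangle$ is symplectic. Let $Z$ be the space of null vectors $\psi$ with $\psi,j\psi$ independent, taken modulo real scalars and the *phases* $e^{j\vartheta}$. We consider maps $f:M\to Z$ whose local lifts $\psi$ satisfy $\langle j\psi,d\psi\rangle=0$.

For (C), $Z$ is a real hyperquadric. For (P), we have $V=\mathbb R^{n+2}\oplus(\mathbb R^{n+2})^*$ with $j=\mathrm{diag}(1,-1)$ and quadratic form $(v,\xi)\mapsto\xi(v)$. Here $\psi=(\mathfrak f,\mathfrak f^*)$ consists of a hypersurface and its dual, and $\langle d\psi,d\psi\rangle$ is the second fundamental form, with a chosen sign.

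**Assumption.** *The metric $g=\langle d\psi,d\psi\rangle$ is non-degenerate. Its conformal class is denoted by $c$.*

Variations are compactly supported and, in the Legendre cases, pass through Legendre maps. They are plentiful. Indeed, we may move a small piece of $f$ by the flow of a vector field on $V$ which is homogeneous of degree one and preserves $\langle v,v\rangle$. In case (M), this realizes any $\dot\psi\perp\psi$ of small support. In the Legendre cases, take the Hamiltonian field $j\,\mathrm{grad}\,u$ with $u$ phase-invariant and homogeneous of degree two. Then $\langle j\psi,\dot\psi\rangle=\pm2u(\psi)$ is an arbitrary function of small support.

Let $\mathrm{Gr}$ be the Grassmannian of non-degenerate $(n+2)$-planes $P\subset V$. As in [5], we give $T_P\mathrm{Gr}=\mathrm{Hom}(P,P^\perp)$ the metric $k(X,Y)=-\mathrm{tr}\,X^*Y$. In case (M), set $\mathcal G=\mathrm{Gr}$.

In the Legendre cases, a basis of a Lagrangian $P\in\mathrm{Gr}$ is an $\mathbb A$-basis of $V$, so $P$ has an *angle* $\theta(P)=\arg\det$. Here $\arg z$ is a local primitive of the $j$-part of $dz/z$. The Lagrangian planes of a given angle form a totally geodesic submanifold of $\mathrm{Gr}$, whose tangent vectors are the maps $jh$ with $h$ symmetric and trace-free. We let $\mathcal G$ be the space of Lagrangian planes modulo phases, and identify it locally with such a submanifold. For (P), these planes are graphs of symmetric maps $\mathbb R^{n+2}\to(\mathbb R^{n+2})^*$, so $\mathcal G$ is a space of quadrics.

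**Definition.** *A filling of $f$ is a smooth map $F:M\times[0,\epsilon)\to V$ such that $F|_M=\psi$ is a lift of $f$ and $r=-\langle F,F\rangle$ is a defining function for $M$. In the Legendre cases we also require $\langle jF,dF\rangle=0$.*

We shall only need fillings locally on $M$ until Section 4.3. We use $r$ as the second coordinate, a prime for $\partial_r$, and indices $\alpha,\beta$ for coordinates on $M$.

Since $\langle F,F'\rangle=-\frac12$, the plane $\Phi=\mathrm{span}\{F,dF\}$ lies in $\mathrm{Gr}$ for small $r$, including $r=0$. It is the Gauss map of the cone $\lambda F$, $\lambda>0$, which is Lagrangian in the Legendre cases. For $r>0$, the link $\Psi=r^{-1/2}F$ has metric

$$g_+=\frac{dr^2}{4r^2}+\frac{\langle dF,dF\rangle}{r},$$

and the cone has metric $-d\varrho^2+\varrho^2g_+$ with $\varrho=\lambda\sqrt r$.

Rescaling and reparametrizing $F$ leaves the cone unchanged and allows us to arrange that

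$$g_+=\frac{dr^2}{4r^2}+\frac{g_r}{r},\tag{1}$$

where $g_r$ is a smooth family of metrics on $M$ with $g_0=g$. Indeed, after division by $r$, the equation $|d\log(e^wr)|^2_{g_+}=4$ is a non-characteristic first order equation for $w$. Solve it with $w|_M=0$, replace $F$ by $e^{w/2}F$, and use the gradient lines of the new $r$ as coordinate lines.

## 3. The conformal Gauss map

Let $\Delta$ be the Laplacian of $g$, so that $\langle\psi,\Delta\psi\rangle=-n$. In the Legendre cases, the Hermitian Gram matrix of $\psi,\psi_1,\dots,\psi_n,\Delta\psi$ is invertible, so these vectors form an $\mathbb A$-basis. Multiplying $\psi$ by $e^{ja}$, for a function $a$, adds $(n+2)a$ to the argument of their determinant. Call $\psi$ *balanced* if this argument is constant. Balanced lifts exist locally and are unique up to real factors and constant phases. In case (M), every lift counts as balanced.

**Definition.** *The conformal Gauss map of $f$ is $S=\mathrm{span}_{\mathbb R}\{\psi,d\psi,\Delta\psi\}$, where $\psi$ is a balanced lift.*

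This span is unchanged by real rescalings of $\psi$. In case (M) it is the central sphere congruence. In the Legendre cases it is Lagrangian, by Lemma 3 below. Thus $S$ is always a map $M\to\mathcal G$.

Now let $F$ be a filling. Let $A$ be the second fundamental form of its cone along $\lambda=1$, and let $\eta$ be the trace of $A$. Both are smooth up to $r=0$. Since $A(\partial_\lambda,\cdot)=0$, we have $\eta|_M=(\Delta\psi)^\perp$. For a Lagrangian cone, total symmetry of $\langle jA(\cdot,\cdot),\cdot\rangle$ gives the usual formula $\eta=j\,\mathrm{grad}\,\theta$, where $\theta=\theta(\Phi)$.

The Ricci tensor of the cone is $\mathrm{Ric}(g_+)+ng_+$, and $d\Phi(u)=A(u,\cdot)$. So the Gauss equation reads

$$\mathrm{Ric}(g_+)+ng_+-\Phi^*k=\langle\eta,A\rangle.\tag{2}$$

The Codazzi equation identifies the tension field of $\Phi$ on the cone with the normal derivative of the mean curvature [19]. The mean curvature is homogeneous of degree $-1$. Hence

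$$\tau_{g_+}(\Phi)=rT,\qquad T(F)=-\eta,\qquad T(dF(u))=\nabla_u^\perp\eta.\tag{3}$$

Finally, $\sigma=-\langle v,v\rangle$ restricts to $\lambda^2r$ on the cone, where it has gradient $-2\lambda\partial_\lambda$ and Laplacian $-2(n+2)$. Writing $\tilde\Delta$ for the Laplacian of the cone, we deduce that, along $\lambda=1$,

$$\mathrm{grad}\,r=-2F+O(r),\qquad \tilde\Delta(\lambda r^s\xi)=4s(s-m-1)r^{s-1}\xi+O(r^s)\tag{4}$$

for any smooth $\xi$ independent of $\lambda$.

**3. Lemma.** *Near each point, a balanced lift extends to a filling with $\eta=O(r^{\lceil m\rceil})$ and, in the Legendre cases, $\theta=\mathrm{const}+O(r^{\lceil m\rceil+1})$. Any filling with $\eta|_M=0$ has $\Phi|_M=S$.*

*Proof.* If $\eta|_M=0$, then $\Delta\psi\in\Phi$. In the Legendre cases $\theta|_M$ is then constant, so $\psi$ is balanced. This gives the last assertion.

*Case (M)* (compare [12]). The filling $\psi+r\Delta\psi/2n$ has $\eta=O(r)$. Suppose that $\eta=O(r^{s-1})$ with $s\ge2$, and put $\hat F=F+r^s\xi$ with $\xi\perp\Phi$. The metric of the cone changes by $O(r^s)$ and its tangent plane by $O(r^{s-1})$. By (4),

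$$\hat\eta=\eta+4s(s-m-1)r^{s-1}\xi+O(r^s).$$

So we gain one order whenever $s\ne m+1$.

*The Legendre cases.* The cone over $\psi$ is isotropic, and $j\psi$ is not tangent to it. Choose $u$, homogeneous of degree two, which vanishes on this cone and has $du(j\psi)\ne0$. Flowing along $j\,\mathrm{grad}\,u$ sweeps out a Lagrangian cone transverse to the light cone, and so gives a filling $F$. Along $M$, the vector $F'-\Delta\psi/2n$ is Hermitian-orthogonal to $\psi$, and so lies in the $\mathbb A$-span of $\psi,\psi_\alpha$. Hence $\theta|_M$ is constant.

Now let $s\ge1$ and let $u$ be homogeneous of degree $-2s$. The field

$$j\,\mathrm{grad}(\sigma^{s+1}u)=-2(s+1)\sigma^su\,jv+O(\sigma^{s+1})$$

is Hamiltonian and homogeneous, and it vanishes on the light cone. Its time-one flow therefore takes $F$ to a filling

$$\hat F=e^{jar^s}(F+r^{s+1}\zeta),$$

where $a|_M$ is at our disposal and $\zeta$ is smooth. Along $M$, write $\zeta\equiv(z_0+jz_1)F'$ modulo the $\mathbb A$-span of $F,F_\alpha$. The coefficient of $r^s$ in $\langle j\hat F,\hat F'\rangle=0$ gives $(s+1)z_1=-2sa$. Taking the determinant of $\hat F,\hat F_\alpha,\hat F'$, we find

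$$\hat\theta-\theta=\big((n+2)a+(s+1)z_1\big)r^s+O(r^{s+1})=(n+2-2s)ar^s+O(r^{s+1}).$$

We can thus remove the terms of order $s=1,\dots,\lceil m\rceil$ from $\theta$. Then $\eta=j\,\mathrm{grad}\,\theta=O(r^{\lceil m\rceil})$. ◁

## 4. The variational problem

### *4.1 The energy of a map*

Let $n$ be even, and let $S:(M^n,g)\to(N,k)$ be any map between pseudo-Riemannian manifolds. Consider a metric $g_+$ of the form (1) and a smooth extension $\Phi(\cdot,r)=\Phi_r$ of $S$. Put

$$\mathcal E=\mathrm{Ric}(g_+)+ng_+-\Phi^*k,\qquad T=r^{-1}\tau_{g_+}(\Phi).$$

Write $a=\mathcal E_{rr}$, $b_\alpha=\mathcal E_{r\alpha}$ and $e_{\alpha\beta}=\mathcal E_{\alpha\beta}$. All of these are smooth up to $r=0$. The standard formulae for the metric (1) (see [9, Chapter 3], where $\rho=-r/2$) give, with traces taken using $g_r$,

$$\begin{aligned}
e&=(n-2)g'+(\mathrm{tr}\,g')g_r-r\big(2g''-2g'g_r^{-1}g'+(\mathrm{tr}\,g')g'\big)+\mathrm{Ric}(g_r)-\Phi_r^*k,\\
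a&=-\tfrac12\mathrm{tr}\,g''+\tfrac14|g'|^2-k(\Phi',\Phi'),\\
T&=4r\nabla_r\Phi'+(4-2n+2r\,\mathrm{tr}\,g')\Phi'+\tau_{g_r}(\Phi_r).
\end{aligned}\tag{5}$$

Change $g_r$ by $r^s\gamma$ and $\Phi$ by $r^s\phi$, where $s\geq1$. Modulo $O(r^s)$, this changes $e$ and $T$ by

$$s\big((n-2s)\gamma+(\mathrm{tr}\,\gamma)g\big)r^{s-1}\qquad\text{and}\qquad4s(s-m)\phi\,r^{s-1}.$$

Both expressions are invertible for $s<m$. For $s=m$, only $\mathrm{tr}\,\gamma$ has any effect. We can therefore solve

$$e=r^{m-1}\mathcal B+O(r^m),\qquad\mathrm{tr}_g\mathcal B=0,\qquad T=r^{m-1}\mathcal H+O(r^m).\tag{6}$$

These conditions determine $g_r$ and $\Phi$ modulo $r^m$, the trace of the coefficient of $r^m$ in $g_r$, and the tensors $\mathcal B$ and $\mathcal H$. All are given by local formulae in $g$ and $S$. The recursion shows that $\mathcal H$ has leading term $4^{1-m}((m-1)!)^{-2}\Delta^{m-1}\tau(S)$.

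The Bianchi identity gives $\mathrm{div}(\mathcal E-\frac12(\mathrm{tr}_{g_+}\mathcal E)g_+)=-k(\tau_{g_+}(\Phi),d\Phi)$. In view of (6), its components yield

$$\begin{aligned}
4(r\partial_r+1-m)b+2r(\mathrm{tr}\,g')b-2r\,d_Ma&=O(r^{m-1}),\\
2(r\partial_r+2-n)a+2r(\mathrm{tr}\,g')a+\mathrm{div}_{g_r}b&=O(r^{m-1}).
\end{aligned}$$

Suppose that $a,b=O(r^s)$ with $s<m-1$. Then the first equation gives $b=O(r^{s+1})$, and the second gives $a=O(r^{s+1})$. Hence $a,b=O(r^{m-1})$, and so

$$\mathrm{tr}_{g_+}\mathcal E=4r^2a+r\,\mathrm{tr}\,e=O(r^{m+1}).\tag{7}$$

Now expand the volume density:

$$d\mathrm{vol}_{g_+}=\tfrac12r^{-m-1}(1+v_1r+v_2r^2+\cdots)\,dr\,d\mathrm{vol}_g.$$

The coefficient $v_m$ is determined by (6).

**Definition.** *The energy of $S$ is $E(g,S)=n\int_Mv_m\,d\mathrm{vol}_g$.*

When $M$ is not compact, we integrate over a compact domain containing the support of the variation in question.

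**4. Proposition.** *For any compactly supported variation of $g$ and $S$,*

$$\dot E=\int_M\big(\tfrac12\langle\mathcal B,\dot g\rangle-k(\mathcal H,\dot S)\big)\,d\mathrm{vol}_g.\tag{8}$$

*In particular, since $\mathcal B$ is trace-free, $E$ is conformally invariant.*

*Proof.* Choose solutions of (6) which depend smoothly on the parameter and are fixed away from the support of the variation. For a density with a Laurent expansion in $r$, let $\mathrm{res}$ denote the integral over $M$ of the coefficient of $dr/r$. This kills divergences of Laurent vector fields with compact support in the $M$-directions. Put

$$\mathcal L=|d\Phi|^2-\mathrm{Scal}(g_+)-n(n-1)=2n-\mathrm{tr}_{g_+}\mathcal E.$$

By (7), $E=\mathrm{res}(\mathcal L\,d\mathrm{vol}_{g_+})$. Up to a divergence, the variation of $\mathcal L\,d\mathrm{vol}_{g_+}$ is

$$\Big(\big\langle\mathcal E-\tfrac12(\mathrm{tr}_{g_+}\mathcal E)g_+,\dot g_+\big\rangle_{g_+}-2k(rT,\dot\Phi)\Big)d\mathrm{vol}_{g_+}.$$

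Since $\dot g_+=\dot g_r/r$, equations (6) and (7) show that the bracket equals $r^m(\langle\mathcal B,\dot g\rangle-2k(\mathcal H,\dot S))+O(r^{m+1})$. Taking the residue gives (8). ◁

### *4.2 Even dimensions*

*Proof of Theorem 1.* Near a point of $M$, take a filling with $\eta=r^m\mathcal O+O(r^{m+1})$, as in Lemma 3, and put it in the form (1). Along $M$, $\mathcal O$ is a section of $S^\perp$. In the Legendre cases it is a multiple of $j\psi$, by (4) and $\eta=j\,\mathrm{grad}\,\theta$.

By (2), we have $\mathcal E=O(r^m)$. By (3), we have $T=O(r^{m-1})$, and the coefficient of $r^{m-1}$ in $T$ kills $\psi$ and $\psi_\alpha$ and sends $F'$ to $m\mathcal O$.

In the Legendre cases we multiply $\Phi$ by a phase to make its angle constant, so that it takes values in $\mathcal G$. This changes $\Phi$ by $O(r^{m+1})$, and so changes $e$ and $T$ by $O(r^m)$ at most.

Thus *the filling solves (6) for the data $(g,S)$*. Since $\langle\psi,F'\rangle=-\frac12$, uniqueness in (6) gives

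$$\mathcal B=0,\qquad\mathcal H=-n\,\langle\psi,\cdot\rangle\,\mathcal O.\tag{9}$$

The first equation and Proposition 4 prove (i). Uniqueness also shows that the filling has the same $v_m$ as in Section 4.1. The coefficient of $\log(1/\epsilon)$ in $\mathrm{vol}\{r>\epsilon^2\}$ is $\int v_m\,d\mathrm{vol}_g$, which proves (ii).

Now vary $f$, choosing local balanced lifts $\psi_t$ of a fixed angle. Differentiating $\psi_t\in S_t$ gives $\dot S\psi=\dot\psi^\perp$. Because $\mathcal B=0$, the change of conformal structure makes no contribution to (8), and we obtain

$$\dot W=-\int_Mk(\mathcal H,\dot S)\,d\mathrm{vol}_g=-n\int_M\langle\mathcal O,\dot\psi\rangle\,d\mathrm{vol}_g.$$

With the variations of Section 2, it follows that $f$ is critical if and only if $\mathcal O=0$. By (9) this is equivalent to $\mathcal H=0$, and by (8) that is the condition for $S$ to be critical. ◁

### *4.3 Odd dimensions*

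Let $n$ be odd, so that $m$ is not an integer. Let $X$ be a compact manifold with boundary $M$ and defining function $\rho$.

A *complete filling* is a map $F:X\to V$ which, in the interior, has $r>0$ and $\Phi\in\mathrm{Gr}$, with $\Phi$ Lagrangian in the Legendre cases. Near $M$ we require

$$F=F^0+O(\rho^{m+3/4}),\qquad r=r^0+O(\rho^{m+5/4}).\tag{10}$$

Here $F^0$ is smooth, $F^0|_M=\psi$, and $r^0=-\langle F^0,F^0\rangle$ is a defining function. The estimates must persist under $\rho\partial_\rho$ and $\sqrt\rho\,\partial_\alpha$ and, in families, under $\partial_t$.

The metrics $g_+$ of $F$ and $F^0$ then differ by a relative error $O(\rho^{m+1/4})$, so their volume densities differ by an integrable one. Thus $\mathrm{vol}\{\rho>\epsilon\}$ is a sum of non-integral powers of $\epsilon$, a constant $\mathcal V(F)$, and a term $o(1)$. This constant is the *renormalized volume*. It is independent of $\rho$, and in families the expansion may be differentiated term by term.

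Call $F$ a *regular minimal filling* if $\eta=0$ and, with $\rho=r^0$ near $M$,

$$F=F^0+\rho^{m+1}F^1,\qquad F^1\text{ smooth},\qquad F^1|_M\perp\psi,\,d\psi.$$

The mean curvature of $F^0$ then vanishes on $M$, so $\Phi|_M=S$. By (3), $\Phi$ is harmonic. Let $\mathcal O$ be the component of $F^1|_M$ in $S^\perp$. In a chart, $\Phi$ is a smooth map plus $\rho^m$ times a smooth map, and the boundary value of the latter is

$$\phi=-(n+2)\langle\psi,\cdot\rangle\,\mathcal O.\tag{11}$$

In the Legendre cases $j\phi$ is symmetric, so that $\mathcal O$ is again a multiple of $j\psi$.

For any map $X\to\mathcal G$ of the form "smooth plus $\rho^m$ times smooth", define the *renormalized Dirichlet energy* $\mathcal D$ to be the constant term in $\frac12\int_{\rho>\epsilon}|d\Phi|^2d\mathrm{vol}_{g_+}$. The metric $g_+$ is held fixed here. This models the fractional energies of [6]. The first formula below is of the type found in [1].

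**5. Proposition.** *At a regular minimal filling, for variations of $F$ through complete fillings and for variations of $\Phi$ through maps of the above form, respectively,*

$$\dot{\mathcal V}=-(n+2)\int_M\langle\mathcal O,\dot\psi\rangle\,d\mathrm{vol}_g,\qquad\dot{\mathcal D}=-n\int_Mk(\phi,\dot S)\,d\mathrm{vol}_g.$$

*Proof.* Let $Y$ be the inward unit normal to $\{\rho=\epsilon\}$, and $dA$ its area density. Since $\Psi$ is minimal, the derivative of $\mathrm{vol}\{\rho>\epsilon\}$ is

$$-\int_{\rho=\epsilon}\langle\dot\Psi,d\Psi(Y)\rangle\,dA=-\int_{\rho=\epsilon}\frac1r\Big(\langle\dot F,dF(Y)\rangle+\frac{\dot r\,Yr}{4r}\Big)dA.$$

Compare this with the same expression formed from $F^0$. There $Y^0$ is $\rho$ times a smooth field, with $Y^0\rho=2\rho+O(\rho^2)$, and $dA^0$ is $\rho^{-m}$ times a smooth density equal to $d\mathrm{vol}_g$ on $M$. That expression therefore has no constant term.

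The orthogonality condition on $F^1$ gives $r=\rho+O(\rho^{m+2})$, $Y=Y^0+O(\rho^{m+2})$ and $dA=(1+O(\rho^{m+1}))dA^0$. Hence

$$dF(Y)=dF^0(Y^0)+(n+2)\rho^{m+1}F^1+O(\rho^{m+2}).$$

By (10), replacing $\dot F,\dot r$ by $\dot F^0,\dot r^0$ costs only $o(1)$. The difference of the two expressions thus tends to $-(n+2)\int\langle F^1,\dot\psi\rangle\,d\mathrm{vol}_g$. Since $F^1-\mathcal O$ is a multiple of $\psi$ along $M$, and $\dot\psi\perp\psi$, this is the first formula.

Similarly, as $\Phi$ is harmonic, the derivative of the truncated energy is $-\int_{\rho=\epsilon}k(\dot\Phi,d\Phi(Y))\,dA$. The only contribution to its constant term comes from the term $2m\rho^m\phi$ in $d\Phi(Y)$. This gives the second formula. ◁

The flows of Section 2 preserve $\langle v,v\rangle$, and so carry complete fillings to complete fillings. Thus $F$ is critical if and only if $\mathcal O=0$. Also, $\dot S$ is arbitrary, so $\Phi$ is critical if and only if $\phi=0$. By (11) these conditions agree, which proves the first part of Theorem 2.

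## 5. Implications

### *5.1 Lie and projectively minimal surfaces*

For $n=2$, equations (5) give

$$E=\tfrac12\int_M(|dS|^2-\mathrm{Scal})\,d\mathrm{vol}_g,\qquad\mathcal H=\tau(S),$$

and $-\mathcal B$ is the trace-free part of $S^*k$. To recover the theorem of [5], it remains to identify the Gauss maps.

Complexify, and split $V^{\mathbb C}=\mathbb C^4\oplus(\mathbb C^4)^*$ into eigenspaces of $j$. Then $\psi=(\mathfrak f,\mathfrak f^*)$, and $S$ is the graph of a symmetric map $Q$ of constant determinant. The spaces $\mathbb R^{3,3}$ and $\mathbb R^{4,2}$ of [5] are the real forms of $\Lambda^2\mathbb C^4$ for $\mathrm{SL}(4,\mathbb R)$ and $\mathrm{SU}(2,2)$, and the Legendre surface there is $\mathfrak f\wedge\ker\mathfrak f^*$.

The computation in [5, §5.1] is equally valid over $\mathbb C$. It shows that the conformal structure of [5] is $c$. It also shows that, in null coordinates $u,v$, their Gauss map is $\mathrm{span}\{l,l_v,l_{vv}\}$ with $l=\mathfrak f\wedge\mathfrak f_u$.

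Since $\Delta\psi$ is parallel to $\psi_{uv}$, the map $Q$ sends $\mathfrak f,\mathfrak f_u,\mathfrak f_v,\mathfrak f_{uv}$ to the corresponding derivatives of $\mathfrak f^*$. Therefore $K=Q^{-1}Q_v$ kills the $Q$-null plane $\mathrm{span}\{\mathfrak f,\mathfrak f_u\}$. Being $Q$-symmetric, $K$ also has its image in this plane. Acting on $\Lambda^2\mathbb C^4$ as a derivation, it thus satisfies $Kl=0$ and $Kl_v\in\mathrm{span}\{l\}$.

Normalize the Hodge operator $\star$ of $Q$ so that $\star^2=1$ and $\star l=l$. Then $\partial_v\star=\star K$, and so $K$ anticommutes with $\star$. Differentiating $\star l=l$ gives $\star l_v=l_v$. Now $Kl_v$ lies in both eigenspaces of $\star$, and so vanishes. A second differentiation gives $\star l_{vv}=l_{vv}$.

The Gauss map of [5] is therefore an eigenspace of $\star$. The correspondence $Q\mapsto\star$ is an equivariant local isomorphism of symmetric spaces, and both metrics are multiples of the Killing form. We conclude that *for $n=2$, Theorem 1 contains the main theorem of [5], in both its Lie and its projective form.*

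### *5.2 Convex hypersurfaces*

We now prove the second part of Theorem 2. Let $n$ be odd. Let $\Omega\subset\mathbb R^{n+1}$ be a bounded convex domain whose boundary $M$ is smooth with definite second fundamental form.

For a positive function $r$ on $\Omega$, put $U(\lambda,\lambda y)=-\frac12\lambda^2r(y)$ and, with $v=(1,y)$,

$$F[r]=(v,dU_v),\qquad\mathcal M(r)=-\det D^2U_v.$$

Then $-\langle F,F\rangle=r$ and $\Phi$ is the graph of $D^2U$, so that $F[r]$ is minimal when $\mathcal M(r)=1$. With $u=-\sqrt r$, we have $g_+=D^2u/|u|$ and $\mathcal M(r)=|u|^{n+3}\det D^2u$.

We use three published results.

- There is a unique convex $u\in C^\infty(\Omega)\cap C(\bar\Omega)$ with $\det D^2u=|u|^{-n-3}$ and $u|_M=0$ (Cheng–Yau [7]). This gives the canonical filling, whose renormalized volume is the projective invariant of [16].
- Since $n+1$ is even, the graph of this $u$ is smooth up to its boundary (Jian–Wang–Zhao [13]).
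- On an asymptotically hyperbolic $(n+1)$-manifold with smooth compactification in $\sqrt\rho$, the positive operator $2(n+2)-\Delta_{g_+}$ is an isomorphism $\rho^\delta C^{l+2,\gamma}\to\rho^\delta C^{l,\gamma}$ for $-1<\delta<m+1$ (Lee [14, Theorem C]). The Hölder spaces are those of $g_+$, and the endpoints are the indicial roots.

Direct differentiation gives

$$\log\frac{\mathcal M(re^{2w})}{\mathcal M(r)}=2(n+2)w+\log\det\big(1-g_+^{-1}(\nabla dw+dw\otimes dw)\big),\tag{12}$$

where $\nabla dw=D^2w+(du\otimes dw+dw\otimes du)/u$. When $\mathcal M(r)=1$, the linearization of (12) is $2(n+2)-\Delta_{g_+}$, because the cofactor matrix of $D^2u$ is divergence-free.

When $r$ is a smooth defining function $\rho$, (12) has smooth coefficients in $\sqrt\rho$ with respect to the frame $\rho\partial_\rho,\sqrt\rho\,\partial_\alpha$ near $M$. Evaluating it on $w=\frac12\log(1+\rho^sb)$, for $s\ge\frac12$ and $b$ smooth, we get

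$$\mathcal M(\rho+\rho^{s+1}b)=\mathcal M(\rho)\big(1+(s+1)(n+2-2s)\rho^sb+O(\rho^{s+1/2})\big).\tag{13}$$

First we show that the canonical filling is regular. Comparison with inner and outer tangent balls shows that $u^2$ is comparable to the distance to $M$. Smoothness of the graph then implies that, for any defining function $\rho$, the ratio $r/\rho$ is a smooth positive function of $\sqrt\rho$ and the boundary coordinates.

Separating even and odd parts, we may choose $\rho$ so that $r=\rho+\rho^{s+1}b$, with $b$ smooth and $s=\frac12$. Now $\mathcal M(\rho)$ is smooth, so (13) forces $b|_M=0$ as long as $s<m+1$, and we may then increase $s$ by one. Hence

$$r=\rho+\rho^{m+2}b,\qquad F[r]=F[\rho]+\rho^{m+1}F^1,\qquad F^1|_M=(m+2)\,b\,(0,\mathfrak f^*).$$

Since $F^1|_M\in\mathbb A\psi$, this is a regular minimal filling.

Next, let $\Omega_t$ be a smooth family of such domains, identified with $\bar\Omega$ by diffeomorphisms. Extend $\rho$ to a smooth family of defining functions with $\mathcal M(\rho_t)=1+O(\rho_t^{m+1})$. To do so, rescale any extension to achieve $\mathcal M=1$ on the boundary, and then apply (13) for the integers $s<m+1$. This is Fefferman's iteration, as in [16].

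Put $\delta=m+\frac34$ and write $r=\rho e^{2w_0}$, so that $w_0=O(\rho^{m+1})$. By (12), the map $(t,w)\mapsto\log\mathcal M(\rho_te^{2w})$ is smooth near $(0,w_0)$ as a map $\mathbb R\times\rho^\delta C^{l+2,\gamma}\to\rho^\delta C^{l,\gamma}$. Its derivative in $w$ is an isomorphism. The implicit function theorem provides solutions $r_t=\rho_te^{2w_t}$, with $w_t$ depending smoothly on $t$ in this space.

For small $t$ their metrics $g_+$ are positive definite, so they are the Cheng–Yau solutions. Taking $l\geq2$, we see that the family $F[r_t]$ satisfies (10) with $F^0_t=F[\rho_t]$.

Proposition 5 therefore applies. The renormalized volume is differentiable in $t$, with derivative $-(n+2)\int\langle\mathcal O,\dot\psi\rangle\,d\mathrm{vol}_g$. Since $\langle j\psi,\dot\psi\rangle=-\mathfrak f^*(\dot{\mathfrak f})$ is arbitrary, $M$ is critical if and only if $\mathcal O=0$, that is, $\phi=0$. This completes the proof of Theorem 2.

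## 6. Applications

### *6.1 Critical points in every even dimension*

Let $v_*\in V$ satisfy $\langle v_*,v_*\rangle=-1$. Let $x$ be a non-degenerate minimal immersion into the unit sphere of $v_*^\perp$ or, in the Legendre cases, a minimal Legendre immersion into the unit sphere of $(\mathbb Av_*)^\perp$. Then

$$F=(1+r/4)v_*+(1-r/4)x$$

is a filling of $v_*+x$. Its cone is open in the product of a line with the cone over $x$, and so is minimal. By (9), the conformal Gauss map of $v_*+x$ satisfies $\mathcal B=\mathcal H=0$. In particular, every minimal Legendre submanifold of $S^{2n+1}$, for $n$ even, is critical for the CR invariant functional $W$.

### *6.2 Dimension four*

Let $n=4$ and write $h=S^*k$. At $r=0$, equations (5) give

$$\Phi'=\tfrac14\tau(S),\qquad2g'+(\mathrm{tr}\,g')g=h-\mathrm{Ric}.$$

Since $a|_M=0$, we also have $8v_2=(\mathrm{tr}\,g')^2-|g'|^2-\frac14k(\tau,\tau)$. Consequently,

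$$-8E=\int_M\Big(k(\tau,\tau)+\big\langle\tfrac23\mathrm{Scal}\,g-2\mathrm{Ric},h\big\rangle+|h|^2-\tfrac13(\mathrm{tr}\,h)^2-8\sigma_2\Big)d\mathrm{vol}_g,\tag{14}$$

where $\sigma_2$ is the second elementary symmetric function of the Schouten tensor of $g$.

The first two terms make up the conformal-harmonic energy of [2]. The integrals of $|h|^2$ and $(\mathrm{tr}\,h)^2$ are separately conformally invariant, so invariance alone does not fix their coefficients. Theorem 1 does.

**6. Proposition.** *The catenoid in $\mathbb R^5$ is critical for $W$. If the coefficients of $|h|^2$ and $(\mathrm{tr}\,h)^2$ in (14) are altered in any way, its conformal Gauss map is not critical for the resulting energy. In particular, that map is not conformal-harmonic in the sense of [2].*

*Proof.* Let $x$ be the catenoid, with unit normal $\nu$ and shape operator $B$. Take null vectors $v_0,v_\infty$ orthogonal to $\mathbb R^5$, with $\langle v_0,v_\infty\rangle=-\frac12$, and put

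$$\psi=v_0+x+|x|^2v_\infty,\qquad Y=\nu+2(\nu\cdot x)v_\infty.$$

Then $S=Y^\perp$ and

$$dY=-d\psi\circ B,\qquad\nabla d\psi=g(B\cdot,\cdot)Y+2g\,v_\infty.$$

It follows that $\tau(S)=0$ and $h=-g(B^2\cdot,\cdot)=\mathrm{Ric}$. So $g_r=g$, $\Phi_r=S$ solves (6) with $\mathcal H=0$, and the catenoid is critical by Theorem 1.

Now add $\mu_1|h|^2+\mu_2(\mathrm{tr}\,h)^2$ to the integrand. This adds to the Euler–Lagrange operator a non-zero constant multiple of the part of $\mathrm{div}\big(dY\circ(\mu_1B^2+\mu_2|B|^2)\big)$ orthogonal to $Y$. That part is

$$-d\psi\big(\mathrm{div}(\mu_1B^3+\mu_2|B|^2B)\big)-2\mu_1(\mathrm{tr}\,B^3)\,v_\infty.$$

The eigenvalues of $B$ are $-3\kappa,\kappa,\kappa,\kappa$, with $\kappa$ non-zero and non-constant. So this expression vanishes only if $\mu_1=0$. Since $\mathrm{div}B=0$, we then need $\mu_2B\,\mathrm{grad}|B|^2=0$, which forces $\mu_2=0$. ◁
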